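\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\Mod}{\operatorname{\mathsf{Mod}}}
\newcommand{\nmod}{\operatorname{\mathsf{mod}}}
\newcommand{\GrMod}{\operatorname{\mathsf{GrMod}}}
\newcommand{\grmod}{\operatorname{\mathsf{grmod}}}
\newcommand{\tors}{\operatorname{\mathsf{tors}}}
\newcommand{\Projnc}{\operatorname{\mathsf{Proj_{nc}}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}

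\begin{document}

\title[$K_0$ of a quantum projective space bundle]
{A short computation of the Grothendieck group of a quantum projective
space bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Mori and Smith's formula for the Grothendieck
group of a quantum projective space bundle. It rests on one observation:
if generators are always taken from a fixed range of degrees, the
syzygies of a graded module eventually vanish. We also correct the
accompanying formulas for the Hilbert series and the degree shift, which
can fail for a quantum ruled surface.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

The Grothendieck group of a $\PP^n$-bundle over a scheme $X$ is a
quotient of $K_0(X)[T]$ by one polynomial of degree $n+1$ \cite{Man},
\cite{Q}. Mori and Smith \cite[Theorem 5.8]{MS} extended this to a
quantum $\PP^n$-bundle $\Projnc\cB$ over a separated regular noetherian
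scheme:
\begin{equation}\label{eq.main}
K_0(\Projnc\cB)\cong \frac{K_0(X)[T]}{(F)},\qquad
F=\sum_{q=0}^{n+1}(-1)^q[pr_{2*}\cE_q]T^q,
\end{equation}
where the $\cE_q$ are the bimodules in the Koszul resolution for $\cB$.
Here we give a simpler proof of (\ref{eq.main}) (Corollary
\ref{cor.main}), and of their general result for algebras over a
quasi-scheme (Theorem \ref{thm.general}). No hypothesis is added, and
only one of the two Koszul resolutions they assume is used.

Their theorem also asserts that $F^{-1}$ is the Hilbert series of
$pr_{2*}\cB$. That assertion is false in general, as is the assertion in
\cite[Theorem 4.7]{MS} that $T$ corresponds to the degree shift under
(\ref{eq.main}); see section \ref{sect.example}. Both become true when
the class $[pr_{2*}\cE_q]$ is replaced by the operator $-\otimes\cE_q$ on
$K_0(X)$ (Theorem \ref{thm.bundle}). Both hold as printed when these
operators are $K_0(X)$-linear.

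Later work reaches special cases through derived categories. There are
semiorthogonal decompositions for non-commutative $\PP^1$-bundles, due
to Mori, Okawa and Ueda \cite{MOU} and to Rains \cite{R}, and Tabuada
\cite{T} treats Koszul algebras over a field. For arbitrary $n$ and $X$
the only earlier argument we know is that of \cite{MS}. We compare it
with ours in section \ref{sect.plan}.

\section{Terminology and outline}

Our language is that of Van den Bergh \cite{vdB1}, \cite{vdB2}, as used
in \cite{MS}.

\subsection{Graded algebras \cite[Sects. 3.1, 3.2]{vdB2}}

A {\sf noetherian quasi-scheme} $X$ is a locally noetherian Grothendieck
category $\Mod X$. A {\sf connected graded $X$-algebra} $A$ amounts to a
family of colimit-preserving endofunctors $-\otimes A_i$ of $\Mod X$,
$i\ge 0$, with an associative multiplication
$(-\otimes A_i)\otimes A_j\to -\otimes A_{i+j}$ for which
$-\otimes A_0$, the identity functor $o_X$, is the unit. A {\sf graded
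$A$-module} is a graded $X$-module $M=(M_i)_{i\in\ZZ}$ with a unital
associative action $M_i\otimes A_j\to M_{i+j}$. These form a Grothendieck
category $\GrMod A$. The subcategories of noetherian objects are written
$\nmod X$, $\grmod X$ and $\grmod A$. An ungraded $X$-module is placed in
degree zero.

The forgetful functor $\GrMod A\to\GrMod X$ has a left adjoint, sending
$V$ to the {\sf induced module} $V\otimes A$ with components
$\bigoplus_{i\le j}V_i\otimes A_{j-i}$. The algebra $A$ is {\sf flat} if
induction is exact, and {\sf noetherian} if induction preserves
noetherian objects.

A graded $X$-module is also an $A$-module on which $A_{>0}$ acts as zero.
This inclusion has a left adjoint $-\otimes_Ao_X$, given by
\begin{equation}\label{eq.top}
(M\otimes_Ao_X)_j=\operatorname{coker}
\Bigl(\bigoplus_{i<j}M_i\otimes A_{j-i}\to M_j\Bigr).
\end{equation}
In particular $(V\otimes A)\otimes_Ao_X=V$.

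\subsection{Noetherian modules}\label{sect.noeth}

Let $M\in\grmod A$. The ascending chain condition on the submodules
$M_{\ge i}$ shows that $M_i=0$ for $i\ll0$. Applied to the submodules
$U\oplus M_{>i}$ with $U\subset M_i$, it shows that each $M_i$ is
noetherian. So the graded $X$-module $M_{\le b}=(M_i)_{i\le b}$ is
noetherian for every $b$. The images of the action maps
$M_{\le b}\otimes A\to M$ form one more ascending chain, so these maps
are epic for $b\gg0$.

The modules in $\grmod A$ with only finitely many non-zero components
form the Serre subcategory $\tors A$. For such an $M$ the $M_{\ge i}$
give a finite filtration whose factors are the $X$-modules $M_i$, placed
in degree $i$.

\subsection{Grothendieck groups}\label{sect.groups}

We write $K_0'$ for the Grothendieck group of an abelian category, and
put
\[
K=K_0'(X):=K_0'(\nmod X),\qquad
K_0'(\Projnc A):=K_0'(\grmod A/\tors A).
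\]
Graded modules give $\ZZ[T,T^{-1}]$-modules via $[M]T=[M(-1)]$, and
$[V]\mapsto\sum[V_i]T^i$ identifies $K_0'(\grmod X)$ with $K[T,T^{-1}]$.
For $V\in\nmod X$, let $f^*V$ be the image of $V\otimes A$ in
$\grmod A/\tors A$.

We need one standard fact from K-theory, the localization sequence
\cite[Theorem II.6.4]{W}: if $\mathsf S$ is a Serre subcategory of an
essentially small abelian category $\mathsf C$, then
$K_0'(\mathsf S)\to K_0'(\mathsf C)\to K_0'(\mathsf C/\mathsf S)\to0$
is exact.

\subsection{Quantum $\PP^n$-bundles \cite[Definition 5.6]{MS}}
\label{sect.bundles}

Let $X$ be a separated noetherian scheme over a field, and $\Mod X$ its
category of quasi-coherent sheaves. A {\sf coherent bimodule} $\cE$ is a
coherent sheaf on a closed subscheme $\Gamma\subset X\times X$ whose two
projections $u,v:\Gamma\to X$ are finite, regarded as a sheaf on
$X\times X$. It acts on $\Mod X$ by
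\[
V\otimes\cE:=v_*(u^*V\otimes_{\cO_\Gamma}\cE).
\]
Thus $\cO_X\otimes\cE=pr_{2*}\cE$. The tensor product of bimodules
corresponds to composition of these functors \cite[Proposition
2.5]{vdB1}, and its unit is $\cO_\Delta$. We reserve the symbol
$\otimes_{\cO_X}$ for the ordinary tensor product of sheaves on $X$. The
bimodule $\cE$ is {\sf locally free} (of rank $r$) if both $pr_{1*}\cE$
and $pr_{2*}\cE$ are.

A {\sf quantum $\PP^n$-bundle} $\Projnc\cB$ is given by a graded algebra
$\cB=\bigoplus_{i\ge0}\cB_i$ of locally free coherent bimodules with
$\cB_0=\cO_\Delta$. One requires $\GrMod\cB$ to be locally noetherian,
and one requires an exact sequence of graded $\cO_X$-$\cB$-bimodules
\begin{equation}\label{eq.koszul}
0\to\cE_{n+1}\otimes\cB(-n-1)\to\cdots\to\cE_1\otimes\cB(-1)
\to\cE_0\otimes\cB\to\cO_\Delta\to0
\end{equation}
with $\cE_q$ locally free of rank $\binom{n+1}{q}$. Its degree zero part
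shows that $\cE_0\cong\cO_\Delta$. The definition in \cite{MS} also asks
for a similar sequence of $\cB$-$\cO_X$-bimodules, which our proof does
not use.

\subsection{Outline of the computation}\label{sect.plan}

Like Mori and Smith, who follow Manin \cite{Man}, we first compute
$K_0'(\grmod A)$ and then localize. The real work is to show that induced
modules generate $K_0'(\grmod A)$. In \cite{MS}, as in Quillen's proof
for rings \cite[\S6, Theorem 6]{Q}, this has two stages: one passes to a
syzygy on which $\Tor_1$ vanishes, and a separate induction filters that
syzygy by induced modules.

We bound the \emph{internal} degrees of $\Tor$ instead. With such a bound
$b$ fixed, replacing $M$ by the kernel of $M_{\le b}\otimes A\to M$ keeps
the bound and raises the lowest degree, so it reaches zero in finitely
many steps. This gives a finite resolution by induced modules
themselves, and the filtration lemma disappears. The relations are then
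read off from Hilbert series. This replaces the spectral sequence, the
locally free resolutions and the minimal resolutions of \cite{MS}.

The ingredients have familiar ancestors. Iterated kernels of action maps
occur in the bar resolution and in Quillen's canonical resolution of a
regular sheaf \cite[\S8]{Q}. Our reason for termination is the usual
reason why a triangular algebra has finite global dimension. Over a
field, Hilbert series are used to compute $K_0$ in \cite{MS1}.

\section{Resolutions over flat connected graded algebras}

In this section and the next, $X$ is a noetherian quasi-scheme and $A$ is
a connected graded $X$-algebra that is flat and noetherian.

We abbreviate $\Tor_q^A(M,o_X)$ to $\Tor_q(M)$. By definition
\cite[Sect. 3.1]{vdB2}, this graded $X$-module is characterized by
natural isomorphisms
\[
\Hom_{\GrMod X}(\Tor_q(M),I)\cong\Ext^q_{\GrMod A}(M,I)
\]
for injective $I\in\GrMod X$. The long exact sequence for $\Ext$ gives
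one for $\Tor$. The next lemma is standard (cf.\ \cite[Lemmas 2.6 and
3.3]{MS}); its proof also shows that $\Tor_q(M)$ exists.

\begin{lemma}\label{lem.tor}
If $P_\bullet\to M$ is a resolution by induced modules, then
$\Tor_q(M)\cong H_q(P_\bullet\otimes_Ao_X)$. In particular,
$\Tor_0(M)=M\otimes_Ao_X$, and
\begin{enumerate}
\item $\Tor_q(V\otimes A)$ is $V$ for $q=0$ and zero for $q>0$;
\item if $M_{<a}=0$, then $\Tor_q(M)_{<a}=0$;
\item if $M$ is noetherian, then $\Tor_q(M)\in\grmod X$.
\end{enumerate}
\end{lemma}

\begin{proof}
The forgetful functor is exact and has an exact left adjoint, so it
preserves injective resolutions. Hence
$\Ext^q_{\GrMod A}(V\otimes A,I)=\Ext^q_{\GrMod X}(V,I)=0$ for $q>0$ and
$I$ injective in $\GrMod X$. Therefore
\begin{align*}
\Ext^q_{\GrMod A}(M,I)&=H^q\Hom_{\GrMod A}(P_\bullet,I)\\
&=\Hom_{\GrMod X}(H_q(P_\bullet\otimes_Ao_X),I).
\end{align*}
For (1), resolve $V\otimes A$ by itself. For (2), build $P_\bullet$ from
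the epimorphisms $N\otimes A\to N$. For (3), build it from the
epimorphisms $N_{\le b}\otimes A\to N$ of section \ref{sect.noeth}.
\end{proof}

Here is the main step.

\begin{proposition}\label{prop.res}
If $M\in\grmod A$ and $\Tor_q(M)=0$ for $q\gg0$, then $M$ has a finite
resolution by modules $V\otimes A$ with $V\in\grmod X$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem.tor}(3) there is an integer $b$ such that
\begin{equation}\label{eq.bound}
\Tor_q(M)_{>b}=0\quad\text{for all }q\ge0.
\end{equation}
Fix $b$. We show, by descending induction on $a$, that every noetherian
$M$ satisfying (\ref{eq.bound}) and $M_{<a}=0$ has such a resolution.

The action map $M_{\le b}\otimes A\to M$ is epic in each degree $j$. For
$j\le b$ this is clear. For $j>b$ it follows by induction on $j$, because
the cokernel (\ref{eq.top}) is $\Tor_0(M)_j=0$. So there is an exact
sequence
\[
0\to N\to M_{\le b}\otimes A\to M\to0
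\]
in $\grmod A$. If $a>b$, it shows that $M=0$. If $a\le b$, the action map
is the identity of $M_a$ in degree $a$, so $N_{<a+1}=0$. Moreover $N$
satisfies (\ref{eq.bound}), because the outer terms of the exact sequence
\[
\Tor_{q+1}(M)\to\Tor_q(N)\to\Tor_q(M_{\le b}\otimes A)
\]
vanish in degrees $>b$, by (\ref{eq.bound}) and Lemma \ref{lem.tor}(1).
By induction $N$ has a resolution of the required kind, and hence so does
$M$.
\end{proof}

\section{Grothendieck groups and Hilbert series}

The {\sf Hilbert series} $H(M)=\sum[M_i]T^i$ defines a
$\ZZ[T,T^{-1}]$-linear map $H:K_0'(\grmod A)\to K((T))$. For $A$ itself
we use a series whose coefficients are operators:
\[
\alpha:=\sum_{i\ge0}\alpha_iT^i\in\End_\ZZ(K)[[T]],\qquad
\alpha_i[V]:=[V\otimes A_i].
\]
Since $\alpha_0=1$, the series $\alpha$ is invertible, so it acts
bijectively on $K((T))$. By construction,
\begin{equation}\label{eq.hilb}
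H(V\otimes A)=\alpha[V]\qquad\text{for }V\in\grmod X.
\end{equation}

\begin{theorem}[cf.\ {\cite[Proposition 4.1 and Theorem 4.4]{MS}}]
\label{thm.general}
Suppose that for each $M\in\grmod A$ we have $\Tor_q(M)=0$ for $q\gg0$.
\begin{enumerate}
\item The map $\theta:K[T,T^{-1}]\to K_0'(\grmod A)$,
$[V]\mapsto[V\otimes A]$, is an isomorphism, and
\[
\theta^{-1}[M]=\alpha^{-1}H(M)=\sum_q(-1)^q[\Tor_q(M)].
\]
\item The image of $K_0'(\tors A)$ under $\theta^{-1}$ is
$\alpha^{-1}K[T,T^{-1}]$, and $[V]T^i\mapsto[f^*V(-i)]$ induces an
isomorphism of $\ZZ[T,T^{-1}]$-modules
\[
K[T,T^{-1}]\big/\alpha^{-1}K[T,T^{-1}]\cong K_0'(\Projnc A).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By (\ref{eq.hilb}), $H\theta$ is the restriction of $\alpha$, so
$\theta$ is injective. It is surjective by Proposition \ref{prop.res}, so
$\theta^{-1}=\alpha^{-1}H$. If $V_\bullet\otimes A\to M$ is a resolution
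as in that proposition, then $\theta^{-1}[M]=\sum(-1)^q[V_q]$, which is
$\sum(-1)^q[\Tor_q(M)]$ by Lemma \ref{lem.tor}.

(2) The Hilbert series of the modules in $\tors A$ are Laurent
polynomials and include every $[V]T^i$, so they generate the subgroup
$K[T,T^{-1}]$. Now apply (1) and the localization sequence.
\end{proof}

\section{Application to quantum projective space bundles}

Let $X$ be a separated noetherian scheme over a field and $\Projnc\cB$ a
quantum $\PP^n$-bundle over it. We begin with some routine facts about
bimodules (cf.\ \cite{AV}, \cite{vdB1}).

\begin{lemma}\label{lem.bimod}
\leavevmode
\begin{enumerate}
\item The functors $-\otimes\cB_i$ form a flat, noetherian, connected
graded $X$-algebra with the same graded modules as $\cB$.
\item The sequence (\ref{eq.koszul}) remains exact on applying
$V\otimes-$, for every $V\in\nmod X$.
\item The functor $-\otimes\cE_{n+1}$ is an auto-equivalence of
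$\nmod X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Any finite set of coherent bimodules lives on a common $\Gamma$ as in
section \ref{sect.bundles}. Since $u$ and $v$ are affine, $u_*$ and $v_*$
preserve and reflect exactness, and
$u_*(u^*V\otimes_{\cO_\Gamma}\cE)=V\otimes_{\cO_X}pr_{1*}\cE$. So
exactness of $V\otimes\cE$, in either variable, can be tested on
$V\otimes_{\cO_X}pr_{1*}\cE$. In particular, $-\otimes\cE$ is exact if
and only if $pr_{1*}\cE$ is flat.

(1) The modules agree by definition, and flatness has just been shown.
If $V\in\grmod X$, then $V\otimes\cB$ is the directed union of its
noetherian submodules. One of them contains $V$, and so equals
$V\otimes\cB$.

(2) The functor $-\otimes\cE_q\otimes\cB_j$ is a composite of exact
functors, so $pr_{1*}(\cE_q\otimes\cB_j)$ is flat. Thus $pr_{1*}$ takes
each homogeneous component of (\ref{eq.koszul}) to a bounded exact
complex of flat sheaves. Such a complex stays exact under
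$V\otimes_{\cO_X}-$.

(3) Let $\Gamma$ be the scheme-theoretic support of $\cE=\cE_{n+1}$.
Then $u_*\cO_\Gamma$ is an $\cO_X$-subalgebra of
$\mathcal{E}nd(u_*\cE)=\cO_X$, so $u$ is an isomorphism. The same goes
for $v$, and $\cE$ is a line bundle on $\Gamma$.
\end{proof}

Define a polynomial with operator coefficients by
\[
e:=\sum_{q=0}^{n+1}(-1)^qe_qT^q\in\End_\ZZ(K)[T],\qquad
e_q[V]:=[V\otimes\cE_q].
\]
Its value $e[\cO_X]$ is the polynomial $F$ in (\ref{eq.main}).

\begin{theorem}\label{thm.bundle}
Let $\Projnc\cB$ be a quantum $\PP^n$-bundle over $X$.
\begin{enumerate}
\item We have $\alpha=e^{-1}$. In particular,
$H(pr_{2*}\cB)=e^{-1}[\cO_X]$.
\item The map $[V]T^i\mapsto[f^*V(-i)]$ induces an isomorphism of
$\ZZ[T,T^{-1}]$-modules
\[
K[T,T^{-1}]\big/eK[T,T^{-1}]\cong K_0'(\Projnc\cB).
\]
\item The same map gives an isomorphism of groups
$\bigoplus_{i=0}^nKT^i\cong K_0'(\Projnc\cB)$.
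\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Lemma \ref{lem.bimod}(2), each $V\in\nmod X$ has a resolution by
induced modules
\begin{equation}\label{eq.resV}
0\to(V\otimes\cE_{n+1})\otimes\cB(-n-1)\to\cdots\to
(V\otimes\cE_0)\otimes\cB\to V\to0.
\end{equation}
Taking Hilbert series gives $[V]=\alpha e[V]$. So $\alpha e=1$.

(2) By (1) we need only check the hypothesis of Theorem
\ref{thm.general}. Let $q>n+1$. By (\ref{eq.resV}), $\Tor_q$ vanishes on
each shift of each $V\in\nmod X$, and hence on $\tors\cB$. For
$M\in\grmod\cB$ and any $a$, the module $M/M_{\ge a}$ is torsion, so
$\Tor_q(M)$ is a quotient of $\Tor_q(M_{\ge a})$. By Lemma
\ref{lem.tor}(2) it is zero in degrees $<a$. Since $a$ is arbitrary,
$\Tor_q(M)=0$.

(3) This is division with remainder. Both $e_0=1$ and $e_{n+1}$ are
bijective, by Lemma \ref{lem.bimod}(3). So by subtracting elements
$e(xT^j)$ with $x\in K$, we can remove from a Laurent polynomial all
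terms of degree $>n$, starting at the top, and all terms of degree $<0$,
starting at the bottom. The remainder is unique because, for $g\ne0$, the
highest and lowest degrees occurring in $eg$ differ by at least $n+1$.
\end{proof}

Now suppose $X$ is also regular. Then $K$ is the ring $K_0(X)$ and, as in
\cite{MS}, we write $K_0(\Projnc\cB)$ for $K_0'(\Projnc\cB)$.

\begin{corollary}[cf.\ {\cite[Theorem 5.8]{MS}}]\label{cor.main}
For every quantum $\PP^n$-bundle over a separated regular noetherian
scheme $X$, there is an isomorphism of groups
\[
\varphi:K_0(X)[T]/(F)\longrightarrow K_0(\Projnc\cB),\qquad
[V]T^i\mapsto[f^*V(-i)]\quad(0\le i\le n).
\]
It commutes with $T$ if and only if
\begin{equation}\label{eq.linear}
[V\otimes\cE_q]=[V]\cdot[pr_{2*}\cE_q]\quad
\text{for all $q$ and all $V\in\nmod X$},
\end{equation}
and in that case $H(pr_{2*}\cB)=F^{-1}$.
\end{corollary}

\begin{proof}
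Up to sign, the leading coefficient of $F$ is the class of a line bundle,
so it is a unit. Hence $K[T]/(F)=\bigoplus_{i=0}^nKT^i$, and $\varphi$ is
the isomorphism of Theorem \ref{thm.bundle}(3).

Condition (\ref{eq.linear}) says that $e$ is multiplication by $F$. Since
$F(0)=1$, we have $K[T]/(F)=K[T,T^{-1}]/(F)$. So if (\ref{eq.linear})
holds, Theorem \ref{thm.bundle} shows that $H(pr_{2*}\cB)=F^{-1}$ and
that $\varphi$ commutes with $T$. Conversely, if $\varphi$ commutes with
$T$, then $Fx-ex\in eK[T,T^{-1}]$ for all $x\in K$. This element involves
only $T,\dots,T^{n+1}$, so it is zero by the last sentence of the
previous proof.
\end{proof}

Condition (\ref{eq.linear}) holds when the $\cE_q$ are
$\cO_\Delta$-modules. So for an ordinary projective space bundle, and for
a quantum projective space over a field, we obtain the usual formulas.

\section{Quantum ruled surfaces}\label{sect.example}

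A quantum ruled surface $\PP(\cE)$ is a quantum $\PP^1$-bundle over a
smooth projective curve, with $\cE_1=\cE$ and $\cE_2=\cQ$, the bimodule
of relations. Corollary \ref{cor.main} therefore gives the isomorphism of
groups in \cite[Theorem 6.2]{MS}:
\[
K_0(\PP(\cE))\cong
K_0(X)[T]\big/\bigl([\cO_X]-[pr_{2*}\cE]T+[pr_{2*}\cQ]T^2\bigr).
\]

\smallskip\noindent{\bf Warning.}
The sheaves $V\otimes\cE$ and $V\otimes_{\cO_X}pr_{2*}\cE$ can have
different classes in $K_0(X)$. The proofs of \cite[Propositions 4.5 and
4.8]{MS} identify these two kinds of tensor product. The following
example shows that the operator $e$ in Theorem \ref{thm.bundle}(1) and
(2) cannot in general be replaced by $F$.

\smallskip

Let $X$ be an elliptic curve over $k=\mathbb C$, let $\sigma$ be
inversion in its group law, and let $\cL$ be a line bundle of degree zero
and infinite order. Then $\sigma^*\cL\cong\cL^{-1}$. Let $\cN$ be the
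restriction of $pr_2^*\cL$ to the graph of $\sigma$. This is an
invertible bimodule with $V\otimes\cN=\sigma^*V\otimes_{\cO_X}\cL$. Put
$W=k^2$ and
\[
\cB=\bigoplus_{i\ge0}\cN^{\otimes i}\otimes_kS^iW .
\]
As in \cite{AV}, the rule $(M_i)\mapsto(M_i\otimes\cN^{\otimes(-i)})$ is
an equivalence from $\GrMod\cB$ to $\GrMod\cO_X[x,y]$, so $\GrMod\cB$ is
locally noetherian. Tensoring the degree $i$ part of the Koszul complex
of $k[x,y]$ with $\cN^{\otimes i}$ gives (\ref{eq.koszul}), and also its
left-handed version, with
$\cE_q=\cN^{\otimes q}\otimes_k\bigwedge^qW$. So $\Projnc\cB$ satisfies
every condition in \cite[Definition 5.6]{MS}. It is the quantum ruled
surface with $\cE=\cE_1$ and $\cQ=\cE_2$.

The element $\delta=[\cL]-1$ of $K_0(X)\cong\ZZ\oplus\Pic X$ has infinite
additive order, and $\delta^2=0$. The operator $\nu[V]=[V\otimes\cN]$
interchanges $1$ and $[\cL]$, so $\nu\delta=-\delta$. We have
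$e=(1-\nu T)^2$ and
\begin{align*}
F&=1-2(1+\delta)T+T^2,\\
H(pr_{2*}\cB)&=\sum_{i\ge0}(i+1)\nu^i(1)T^i
=1+2(1+\delta)T+3T^2+\cdots .
\end{align*}
The coefficient of $T^2$ in $F\cdot H(pr_{2*}\cB)$ is
$3-4(1+\delta)^2+1=-8\delta\ne0$. Thus $H(pr_{2*}\cB)\ne F^{-1}$. In fact
$H(pr_{2*}\cB)=(1-T)^{-2}+2\delta T(1-T^2)^{-2}$, so
\[
H(pr_{2*}\cB)^{-1}=(1-T)^2-2\delta\,T\,\frac{(1-T)^2}{(1+T)^2}
\]
is not a polynomial. This is why (\ref{eq.main}) must be written with $F$
rather than with the inverse of the Hilbert series.

Finally, $(1-T)^2\equiv2\delta T$ modulo $F$, so $(1-T)^4$ annihilates
$K_0(X)[T]/(F)$. On the other hand $e\delta=(1+T)^2\delta$. By Theorem
\ref{thm.bundle}, the image of $\delta$ in $K_0(\Projnc\cB)$ is therefore
annihilated by $(1+T)^2$ and has infinite order. Since $(1+T)^2$ and
$(1-T)^4$ are coprime in $\mathbb Q[T]$, it is not annihilated by
$(1-T)^4$. So the two sides of (\ref{eq.main}), although isomorphic as
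groups, are not isomorphic as $\ZZ[T]$-modules.

\end{document}
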